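# Theory of fame on a network: How much is left to chance?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the meme model of fame when memes travel along the links of a network, so that contacts can be wasted on people who already know. We prove that on every homogeneous network the ratio of fame to its mean obeys tail bounds that are uniform in achievement. More precisely, the moment generating function of fame is at most that of an explicit negative binomial law with the same mean. When all links are alike, this law is the geometric law of Simkin and Roychowdhury, whose model is therefore the exact worst case. It follows that their exponential growth of fame with achievement, and their power law for the distribution of fame, hold on a vertex-transitive graph if and only if it has exponential volume growth.

Telling a story to someone who has heard it adds nothing to its hero's fame. The existing theory of fame leaves this out. Simkin and Roychowdhury [1] found that the achievement $A$ of fighter pilots is distributed exponentially,

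$$p(A)=\alpha e^{-\alpha A},\qquad(1)$$

and that their fame $F$ grows exponentially with $A$. To explain this, they let every meme about a person replicate independently at rate $\nu A$ for a time $t$. This is Yule's process [2], and it gives

$$P(F=k\mid A)=\frac1m\left(1-\frac1m\right)^{k-1},\qquad m=e^{\beta A},\quad \beta=\nu t.\qquad(2)$$

Averaging over $A$ gives a power law:

$$P(F=k)\propto k^{-\gamma}\ \text{ for large }k,\qquad \gamma=1+\alpha/\beta.\qquad(3)$$

The same model was later applied to physicists [3] and chess players [4].

Eq. (2) requires every contact to reach a new person. On a network, audiences overlap, the rate of spread depends on the shape of the informed set, and there is in general no formula for the law of $F$. We show that Eq. (2) survives as a sharp inequality, strong enough to recover Eq. (3). The study is theoretical and uses no new data.

Let $q_{ij}$ be the fraction of the contacts of person $i$ that go to person $j$, with $q_{ii}=0$ and $\sum_jq_{ij}=1$. Each carrier of the meme makes contacts at rate $\nu A$. The recipient becomes a carrier, unless he already is one. Fame is the number of carriers at time $t$, starting from a single carrier $o$. Achievement only sets the speed of the process, so

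$$F=X(u),\qquad u=\nu tA,$$

where $X$ counts the carriers when the contact rate is one. This is Richardson's growth model [5], also known as the SI epidemic. We call $u$ the *exposure* and write $m(u)=\langle X(u)\rangle$ for the mean fame.

A *link* is an ordered pair $(i,j)$ with $q_{ij}>0$, and a *symmetry* is a permutation of people that preserves $q$. We call the network *homogeneous* if each person has finitely many outgoing links and symmetries can take any person to any other. Two links are of the same *kind* if a symmetry takes one to the other. Every person then gives the same fraction $f_c$ of his contacts to links of kind $c$. Put

$$\kappa=1/\min_c f_c .$$

A vertex-transitive graph of degree $d$, with $q_{ij}=1/d$ on its edges, is homogeneous with $\kappa\le d$. If all links are of one kind, then $\kappa=1$. This holds for cubic lattices, regular trees, regular hyperbolic tessellations, hypercubes and complete graphs.

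Our main result is the following. *On every homogeneous network, finite or infinite, for every $u\ge0$ and every real $\theta$ for which the bracket below is positive,*

$$\left\langle e^{\theta X(u)}\right\rangle\le\left[1-m(u)\left(1-e^{-\kappa\theta}\right)\right]^{-1/\kappa}.\qquad(4)$$

For $\kappa=1$ the right side is the moment generating function of the geometric law in Eq. (2), taken with the network's own mean. In this case the bound cannot be improved. On the tree of degree $d$, a set of $k$ carriers grows at rate $((d-2)k+2)/d$. As $d\to\infty$ the process becomes Yule's, and Eq. (4) becomes an equality.

The two sides of Eq. (4) agree to first order in $\theta$. The second order gives

$$\operatorname{Var}(F\mid A)\le\kappa\, m(m-1).\qquad(5)$$

Let $W=F/\langle F\mid A\rangle$ be the factor in fame that is due to chance. Put $\theta=x/m$ in Eq. (4) and use $1-e^{-y}\le y$. This gives $\langle e^{xW}\mid A\rangle\le(1-\kappa x)^{-1/\kappa}$ for all $x<1/\kappa$. Markov's inequality with $x=(1-1/w)/\kappa$ then gives

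$$\left.\begin{aligned}&P(W\ge w\mid A),\quad w\ge1\\ &P(W\le w\mid A),\quad w\le1\end{aligned}\right\}\ \le\ \left(we^{1-w}\right)^{1/\kappa}.\qquad(6)$$

These bounds depend neither on achievement nor on the size of the network, and its geometry enters only through $\kappa$.

They also connect the mean of $F$, which the theory predicts, with the mean of $\ln F$, which is fitted in [1]. We have $\ln W=\int_0^\infty(e^{-x}-e^{-xW})\,dx/x$. For $\kappa=1$ it follows that

$$0\ge\langle\ln W\mid A\rangle\ge\int_0^\infty\left(e^{-x}-\frac1{1+x}\right)\frac{dx}x=-0.577\ldots$$

The mean itself is easier to handle. Each carrier present at exposure $u$ accounts on average for at most $m(s)$ carriers at exposure $u+s$, so $m(u+s)\le m(u)m(s)$. Hence, as is well known [6], $\lambda=\lim_{u\to\infty}u^{-1}\ln m(u)$ exists and $m(u)\ge e^{\lambda u}$. From now on we set $\beta=\lambda\nu t$, so that

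$$e^{\beta A}\le\langle F\mid A\rangle\le e^{\beta A+o(A)}.\qquad(7)$$

By Eq. (6), this law describes individuals as well as averages. In Appendix A we deduce the distribution of fame.

*Let achievement obey Eq. (1) on a connected vertex-transitive graph of finite degree. If the number of people within distance $n$ grows exponentially in $n$, then $\beta>0$ and, for some $c>0$,*

$$c\,k^{-\gamma}\le P(F=k)\le k^{-\gamma+o(1)},\qquad\gamma=1+\alpha/\beta.\qquad(8)$$

*Moreover, given $F>k$, the ratio $\beta A/\ln k$ tends to one in probability as $k\to\infty$. If the growth is subexponential, then $\beta=0$ and $P(F>k)$ falls faster than any power of $k$.*

We now derive Eq. (4). Put independent Poisson streams of contacts, with rates $q_{ij}$, on the links [7]. Let $S^B_s$ be the set of people who can be reached from a finite set $B$ by chains of successive contacts within exposure $s$. Then $S^{B\cup C}_s=S^B_s\cup S^C_s$. The size of $S_s^B$ is dominated by a Yule process, so it has finite moments and a finite moment generating function near zero. Write $S_s$ for $S_s^{\{o\}}$, and define

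$$h(B,s)=\langle|S^B_s|\rangle,\qquad \Delta_j(B,s)=h(B\cup\{j\},s)-h(B,s)=\left\langle\left|S^{\{j\}}_s\setminus S^B_s\right|\right\rangle .$$

Thus $\Delta_j$ is the expected gain from informing $j$ when exposure $s$ remains. The last expression shows that $0\le\Delta_j\le m(s)$ and that $\Delta_j$ decreases as $B$ grows. This property is known as submodularity of influence [8].

The derivative $\Phi=\partial h/\partial s$ can be computed in two ways. Conditioning on the first contact shows that $h$ is continuously differentiable in $s$, with

$$\Phi(B,s)=\sum_{i\in B}\sum_jq_{ij}\,\Delta_j(B,s).\qquad(9)$$

Alternatively, a set $B$ grows at rate $R(B)=\sum_{i\in B,\,j\notin B}q_{ij}\le|B|$, so

$$\Phi(B,s)=\langle R(S^B_s)\rangle\le h(B,s).\qquad(10)$$

In particular $m'\le m$. Also $m'(s)\ge e^{-s}>0$, since with probability $e^{-s}$ the first carrier is still alone.

The key step is to apply Eq. (9) to a single carrier $i$. By symmetry, $\Delta_j(\{i\},s)$ depends only on the kind $c$ of the link $(i,j)$. Call it $D_c(s)$. Eq. (9) becomes $m'(s)=\sum_cf_cD_c(s)$, and all terms are nonnegative, so $D_c\le\kappa m'$. Enlarging $\{i\}$ to $B$ can only reduce the gain. Therefore, for every link $(i,j)$ with $i\in B$,

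$$0\le\Delta_j(B,s)\le J(s),\qquad J(s)=\kappa\,m'(s).\qquad(11)$$

So the worth of one lucky contact is bounded by the *derivative* of the mean fame.

Next, let $G(B,v)\ge0$ be continuously differentiable in $v\in[0,u]$, and put

$$\mathcal DG=\frac{\partial G}{\partial v}+\sum_{i\in B}\sum_jq_{ij}\left[G(B\cup\{j\},v)-G(B,v)\right].$$

If $\mathcal DG\le0$ everywhere, then $\langle G(S_u,u)\rangle\le G(\{o\},0)$. To see this, stop the process when it has $N$ carriers. The stopped chain has finitely many states, so Dynkin's formula gives the inequality for it. Then let $N\to\infty$ and use Fatou's lemma.

We take $G=\exp[\psi(v)\,h(B,s(v))]$, where the functions $\psi$ and $s$ will satisfy $\psi(u)=\theta$ and $s(u)=0$. Then $G(S_u,u)=e^{\theta X(u)}$. For either sign of $\psi$, convexity gives $e^{\psi\Delta}-1\le\Delta\,(e^{\psi J}-1)/J$ when $0\le\Delta\le J$. With Eqs. (9) and (11), and a dot denoting $d/dv$, we get

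$$\frac{\mathcal DG}{G}\le\dot\psi\,h+\Phi\left[\psi\dot s+\frac{e^{\psi J}-1}{J}\right].\qquad(12)$$

The two signs of $\theta$ need different choices of $\psi$ and $s$.

Suppose first that $\theta>0$. For $0\le s\le u$ define $z(s)$ and $\Psi(s)$ by

$$1-e^{-z(s)}=m(s)\left(1-e^{-\kappa\theta}\right),\qquad \Psi(s)=\frac{z(s)}{\kappa\,m(s)} .$$

This is possible because the bracket in Eq. (4) is positive and $m$ increases. We have $\Psi(0)=\theta$ and $z'=(e^z-1)m'/m$. The function $g(x)=(e^x-1-x)/x^2$ increases for $x>0$, and $m'\le m$. Therefore

$$\Psi'=\kappa m'\,\Psi^2g(\kappa\Psi m)\ \ge\ \kappa m'\,\Psi^2g(\kappa\Psi m')=\frac{e^{\Psi J}-1-\Psi J}{J}.$$

Choose $s(v)=u-v$ and $\psi(v)=\Psi(u-v)$. The right side of Eq. (12) becomes

$$-\Psi'h+\Phi\,\frac{e^{\Psi J}-1-\Psi J}{J},$$

which is at most zero by Eq. (10). Hence $\langle e^{\theta X(u)}\rangle\le e^{\Psi(u)m(u)}=e^{z(u)/\kappa}$. This is Eq. (4).

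Suppose now that $\theta=-\eta<0$. We keep $\psi=-\eta$ fixed and let $s$ run down more slowly. Put $\varphi(x)=x/(1-e^{-x})\ge1$, and define $s_0\le u$ and $s(v)$ by

$$\int_0^{s_0}\varphi(\eta J(r))\,dr=u,\qquad\int_{s(v)}^{s_0}\varphi(\eta J(r))\,dr=v .$$

Then $s(u)=0$ and $\dot s=-1/\varphi(\eta J)$, so the right side of Eq. (12) vanishes. Hence

$$\left\langle e^{-\eta X(u)}\right\rangle\le e^{-\eta\,m(s_0)}.\qquad(13)$$

It remains to compare $m(s_0)$ with $m(u)$. The function $\varphi(x)=\frac x2+\frac x2\coth\frac x2$ is convex, with $\varphi(0)=1$. Since $m'\le m$,

$$\varphi(\kappa\eta m')-1\le\frac{m'}{m}\left[\varphi(\kappa\eta m)-1\right].$$

Integrating from $0$ to $s_0$ and substituting $y=m(r)$ gives

$$u-s_0\le\int_1^{m(s_0)}\left[\varphi(\kappa\eta y)-1\right]\frac{dy}y .$$

Using $m'\le m$ once more,

$$\ln m(u)\le\ln m(s_0)+u-s_0\le\int_1^{m(s_0)}\varphi(\kappa\eta y)\frac{dy}{y}=\ln\frac{e^{\kappa\eta m(s_0)}-1}{e^{\kappa\eta}-1}.$$

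Thus $e^{\kappa\eta m(s_0)}\ge1+m(u)(e^{\kappa\eta}-1)$. Substituting this into Eq. (13) completes the proof of Eq. (4).

We do not know whether $\kappa$ can be replaced by one in Eq. (4) on every homogeneous network. It does drop out of the variance when we average over achievement. Under Eq. (1) the exposure is exponential with rate $\rho=\alpha/(\nu t)$, and *on every homogeneous network*

$$\left\langle(W-1)^2\right\rangle\le\frac1{1+\rho}.\qquad(14)$$

The model of [1] attains this bound, since there $\operatorname{Var}(W\mid A)=1-e^{-u}$.

To prove Eq. (14), note that the derivation of Eq. (13) is also valid with $J=m$, because $\Delta_j\le m$. Put $I(u)=\int_0^um(r)\,dr$. With this choice $s_0=u-\eta I(u)/2+o(\eta)$ as $\eta\to0$. The second order of Eq. (13) then gives $\operatorname{Var}X(u)\le m'I$, that is,

$$\operatorname{Var}(W\mid A)\le1-(I/m)'.$$

Since $m'\le m$ and $m$ increases, $1-e^{-u}\le I/m\le u$. Integration by parts yields

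$$\left\langle(W-1)^2\right\rangle\le1-\rho^2\int_0^\infty e^{-\rho u}\frac{I(u)}{m(u)}\,du\le1-\frac\rho{1+\rho},$$

which is Eq. (14).

Following the expected final outcome and bounding its jumps is a standard method. Aldous [9] used it for hitting times of growing sets, with a bound set by the smallest link rate, and Swart [6] used a related variance formula for the contact process. The new ingredients here are Eq. (11) and the two choices in Eq. (12), which lose nothing in the Yule limit. Other related work is discussed in Appendix B.

In the model of [1], a person with large mean fame gets ten times his due with probability about $5\times10^{-5}$, and a tenth of it or less with probability about $0.1$. By Eq. (6), on any homogeneous network whose links are alike, these chances never exceed $1.3\times10^{-3}$ and $0.25$.

## Appendix A

Let $Q(k)=P(\langle F\mid A\rangle>k)$ be the tail that fame would have if chance played no part. *On every homogeneous network, for any distribution of achievement and any $k>0$,*

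$$\tfrac12\,Q(2^\kappa e\,k)\le P(F>k)\le2\int_0^\infty e^{-v}\,Q\!\left(\frac k{2\kappa v}\right)dv.\qquad(15)$$

For the lower bound, Eq. (6) gives $P(W\le2^{-\kappa}/e\mid A)\le1/2$. For the upper bound, Eq. (6) and the inequality $we^{1-w}\le2e^{-w/2}$ give

$$P(W>w\mid A)\le2e^{-w/(2\kappa)}.\qquad(16)$$

This also holds for $0\le w<1$, where the right side exceeds one. Put $w=k/m$, write $e^{-k/(2\kappa m)}$ as the integral of $e^{-v}$ over $v>k/(2\kappa m)$, and average over $A$. This proves Eq. (15).

Now assume Eq. (1). For every $\sigma>\lambda$ there is a constant $C_\sigma$ with $m(u)\le C_\sigma e^{\sigma u}$, so $Q(k)\le(C_\sigma/k)^{\rho/\sigma}$. Eq. (15) gives

$$P(F>k)\le2\,\Gamma(1+\rho/\sigma)\,(2\kappa C_\sigma/k)^{\rho/\sigma}.\qquad(17)$$

If $\lambda=0$, this falls faster than any power of $k$, because $\sigma$ can be arbitrarily small. If $\lambda>0$, then $\rho/\lambda=\alpha/\beta$, and $m(u)\ge e^{\lambda u}$ gives $Q(k)\ge k^{-\alpha/\beta}$ for $k\ge1$. Hence

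$$\tfrac12\,(2^\kappa e\,k)^{-\alpha/\beta}\le P(F>k)\le k^{-\alpha/\beta+o(1)}.\qquad(18)$$

The factor $k^{o(1)}$ can be replaced by a constant if and only if $m(u)e^{-\lambda u}$ is bounded. In one direction, take $\sigma=\lambda$ in Eq. (17). In the other, the lower bound in Eq. (15) gives $Q(k)\le Ck^{-\rho/\lambda}$. Since $Q(m(u))=e^{-\rho u}$, this says that $m(u)\le C'e^{\lambda u}$.

To find the achievement of the famous, let $\lambda>0$ and fix $0<\varepsilon<1$. The event $\beta A>(1+\varepsilon)\ln k$ has probability $k^{-(1+\varepsilon)\alpha/\beta}$. On the event $\beta A<(1-\varepsilon)\ln k$ we have $m\le C_\sigma k^{1-\varepsilon/2}$, for $\sigma$ close enough to $\lambda$. There Eq. (16) bounds the chance of $F>k$ by $2\exp(-k^{\varepsilon/2}/(2\kappa C_\sigma))$. Both contributions are negligible beside the lower bound in Eq. (18). So, given $F>k$, we have $\beta A/\ln k\to1$ in probability.

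Consider now a connected vertex-transitive graph of degree $d$, with $b(n)$ people within distance $n$ of $o$. Each of them is informed after a mean exposure of at most $dn$, so $m(2dn)\ge b(n)/2$ by Markov's inequality. Conversely, the expected number of chains of $l$ successive contacts from $o$ is $u^l/l!$. People beyond distance $n$ therefore contribute at most $\sum_{l>n}u^l/l!\le e^{eu-n}$ to the mean, so $m(u)\le b(\lceil eu\rceil)+1$. Thus $\lambda>0$ exactly when $b(n)$ grows exponentially.

To pass from the tail to individual probabilities, we use the inequality of Coulhon and Saloff-Coste [10] in its form for vertex-transitive graphs [11, Proposition 5.1]. It states that in an infinite, connected, locally finite vertex-transitive graph, at least $c_1k/n$ edges leave any set of $k$ vertices. Here $n$ is the least integer with $b(n)\ge2k$, and $c_1>0$ is a constant. Under exponential growth this gives

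$$c_2\,k/\ln(2k)\le R(B)\le k\qquad\text{whenever }|B|=k.$$

The exposure is memoryless, so a meme that has reached the set $B$ spreads no further with probability $\rho/(\rho+R(B))$. Hence

$$\frac\rho{\rho+k}\le\frac{P(F=k)}{P(F\ge k)}\le\frac{\rho}{\rho+c_2k/\ln(2k)} .$$

Together with Eq. (18), this proves Eq. (8).

Forgetting does not change the tail exponent. Let each carrier forget at rate $\delta$, with relearning allowed, and call the resulting fame $F_\delta$. With the same contacts, $F_\delta\le F$. Each of the $F$ carriers is joined to $o$ by a chain of total duration $t$, which escapes forgetting with probability $a=e^{-\delta t}$. Given the contacts, $F_\delta/F$ therefore lies in $[0,1]$ and has mean at least $a$. It exceeds $a/2$ with probability at least $a/2$, and so

$$\tfrac a2\,P(F>2k/a)\le P(F_\delta>k)\le P(F>k).$$

## Appendix B

Reed and Hughes [12] showed that a variety of exponentially growing processes, including branching processes, give power laws when observed at an exponential time. Models with multiplicative fitness [13] have since been analysed in great detail [14], [15], but their families are still Yule processes. Studies of meme popularity on networks, such as [16], use branching approximations. Eqs. (4) and (8) need no branching structure. In particular, Eq. (8) holds on graphs with many short loops, and on amenable graphs of exponential growth such as lamplighter graphs.

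The closest predecessor of Eq. (4) that we know is the theorem of Donnelly, Kurtz and Marjoram [17], conjectured by Faddy. It says that a birth process with concave rates is less variable than a linear one. It applies when the rate depends only on the number of carriers, as on complete graphs and regular trees. Eq. (4) allows the rate to depend on the shape of the informed set, and it bounds the whole moment generating function.

For general graphs, the method of Kesten [18] and Aldous [9] bounds the variance of a hitting time by a constant times its mean. Under exponential growth, this leaves an uncertainty of order $\sqrt{\ln k}$ in the exposure needed to reach $k$ people. For the related model of percolation, Hutchcroft [19] proved that the almost sure and expected exponential growth rates of intrinsic balls coincide on quasi-transitive graphs. Eq. (6) controls the ratio of the size to its mean, from both sides and at every exposure. We have not found such a bound for the SI epidemic on general vertex-transitive graphs in the literature.

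Some homogeneity is necessary. Take a chain of people numbered $0,1,2,\dots$, with the meme starting at $0$. Person $n$ informs person $n+1$ at rate $\varepsilon\le1/2$. At rate $1/2$ he also informs the root of his own binary tree of depth $n$, in which each parent informs each child at rate $1/2$. All other contacts are wasted.

The last informed member of the chain has a Poisson index $N$ with mean $\varepsilon u$, and $X(u)\le4\cdot2^N$. So $m(u)\le4e^{\varepsilon u}$ and $Q(k)\le(4/k)^{\rho/\varepsilon}$.

On the other hand, person $n$ is informed with probability $(1+\rho/\varepsilon)^{-n}$. A further exposure of $8(n+1)$ then remains with probability $e^{-8\rho(n+1)}$. Within that exposure each of his $2^n$ leaves is missed with probability at most $1/4$, by Markov's inequality. At least half of them are therefore reached with probability at least $1/2$, and

$$P(F\ge2^{n-1})\ge\tfrac12\,(1+\rho/\varepsilon)^{-n}e^{-8\rho(n+1)}.$$

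The tail exponent of $F$ is thus at most $\log_2(1+\rho/\varepsilon)+8\rho/\ln2$. For small $\varepsilon$ this is far below $\rho/\varepsilon$. On this network Eq. (15), and hence Eq. (4), fails for every $\kappa$, and the mean fame does not predict the exponent of the power law.
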